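# A short proof of He's theorem on singular solutions of the Kapustin–Witten equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** He found an explicit family of rotationally invariant singular solutions of the Kapustin–Witten equations on $\mathbb R^4$. They have instanton number zero, concentrating curvature and a non-removable pole. We give a short, self-contained proof of this theorem. The Hodge star is computed at a single point, and the resulting differential equations are checked in a few lines using the ratio of the Higgs field to the connection. Read backwards, the same lines prove uniqueness.

## 1. The theorem

Identify $\mathbb R^4$ with the quaternions, $x=x_1+x_2I+x_3J+x_4K$, with the standard orientation. Identify $\mathfrak{su}(2)$ with $\operatorname{Im}\mathbb H$, with the quaternion norm. The Kapustin–Witten equations [KW] for a connection $A$ and an $\mathfrak{su}(2)$-valued one-form $\phi$ are

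$$F_A-\phi\wedge\phi=*\,d_A\phi,\qquad d_A{*\phi}=0. \tag{KW}$$

The instanton number is

$$k=\frac1{8\pi^2}\int\operatorname{tr}(F_A\wedge F_A)=\frac1{4\pi^2}\int\operatorname{Re}(F_A\wedge F_A).$$

**Theorem** (He [H1, Theorem 1.1]). *For $C\in\mathbb R$, put $T=C|x|^2$ and $D=T^2+4T+1$. The fields*

$$A=\frac{3C}{D}\operatorname{Im}(\bar x\,dx),\qquad \phi=\frac{3C(T+1)}{D(T-1)}\operatorname{Im}(\bar x\,dx) \tag{1}$$

*solve* (KW) *wherever the denominators are nonzero. For $C>0$ they have the following properties.*

1. *$A$ is smooth on $\mathbb R^4$, and $\phi$ is smooth off the sphere $|x|=1/\sqrt C$. Both are $O(|x|^{-3})$ at infinity.*
2. *The instanton number is $0$.*
3. *As $C\to+\infty$, the curvature converges to a Dirac measure at the origin. Precisely, with $t=|x|^2$, there are constants $0<m,E<\infty$ such that*
$$|F_A|\,dt\to m\,\delta_0\ \text{ on }[0,\infty),\qquad |F_A|^2\,d^4x\to E\,\delta_0\ \text{ on }\mathbb R^4,$$
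*when tested against bounded continuous functions.*
4. *The pole of $\phi$ cannot be removed by an $SU(2)$ gauge transformation, even one defined only off the sphere.*

Two points of He's wording are made precise here. First, he writes $C\ne0$ in properties 1 and 4, but the radius $1/\sqrt C$ presupposes $C>0$. Second, he writes that "$|F_A|$ converges to a Dirac measure", and his proof treats $|F_A|$ as a function of $t$. That is the first limit in property 3; the second is the usual form of bubbling. Section 3 shows that both clarifications are necessary and settles the case $C\le 0$.

### Earlier work

The only previous proof I know is He's [H1, §§2–4]. It has three stages.

- Nine lemmas of quaternionic coordinate calculus, including a splitting of each term into self-dual and anti-self-dual parts, reduce the equations to ODEs. This stage also covers a one-parameter deformation of (KW).
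- The ODEs are solved by several changes of variable, a cubic first integral and a quadrature involving square roots.
- The properties are deduced from explicit formulas for $|F_A^\pm|^2$, for the derivative of $|F_A|^2$, and for $|d_A\phi|^2$.

The later papers [H2, Example 2.4] and [LT, §2] write the solution in terms of the Maurer–Cartan form of $S^3$, but refer to [H1] for the proof.

Using that form for $SO(4)$-invariant fields is classical in Yang–Mills theory; see [KLPR, §3]. Step 2 below is also similar to the verification in [H2, Example 2.5] of Kronheimer's solution over hyperbolic three-manifolds, where the connection is held fixed.

### What is new

The solutions are He's. The contribution here is the proof in Section 2, which uses no result from the papers above.

- One evaluation at $x=1$ replaces the coordinate lemmas.
- The ratio $c$ defined by $\phi=cA$ satisfies $c'=(1-c^2)/2$ in the variable $\log|x|^2$. This replaces the quadrature, both for checking the solution and for finding it.
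- Properties 1–4 follow from scaling, an exact differential and the gauge invariance of $|\phi|$.

Section 4 records two by-products: a uniqueness statement, and He's solutions of instanton number $\pm1$ and $\pm\frac12$. Sections 3 and 4 are not needed for the theorem.

## 2. Proof

### Step 1. The Maurer–Cartan form

On $\mathbb H\setminus\{0\}$ put

$$s=\log|x|^2,\qquad q=\frac{x}{|x|},\qquad \theta=q^{-1}dq=\frac{\operatorname{Im}(\bar x\,dx)}{|x|^2}.$$

Powers of $\theta$ are wedge powers, and a prime denotes $d/ds$. Since $\theta=q^{-1}dq$, we have $d\theta=-\theta^2$.

The forms $ds$ and $\theta$ are invariant under left multiplication by nonzero quaternions. These maps are orientation-preserving similarities and act transitively, so it suffices to compute at $x=1$. There $ds=2\,dx_1$ and $\theta=I\,dx_2+J\,dx_3+K\,dx_4$. Writing $dx_{ij}=dx_i\wedge dx_j$, we get

$$ds\wedge\theta=2(I\,dx_{12}+J\,dx_{13}+K\,dx_{14}),\qquad \theta^2=2(I\,dx_{34}+J\,dx_{42}+K\,dx_{23}).$$

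Hence, at every point, **the Hodge star exchanges $ds\wedge\theta$ and $\theta^2$**. These two forms are orthogonal, and each has norm $\sqrt{12}\,|x|^{-2}$. In the same way we read off

$$|\theta|=\sqrt3\,|x|^{-1},\qquad *\theta=-\tfrac14|x|^2\,ds\wedge\theta^2,\qquad \theta^3=-6\,\mathrm{vol},$$

where $\mathrm{vol}$ is the volume form of the unit sphere, pulled back by $q$.

### Step 2. Reduction to two ODEs

Let $A=a(s)\,\theta$ and $\phi=b(s)\,\theta$, with $a$ and $b$ real.

Then $*\phi=h(s)\,ds\wedge\theta^2$ for some function $h$. This form is closed, because $\theta^2=-d\theta$, and it anticommutes with $\theta$. So

$$d_A{*\phi}=d{*\phi}+A\wedge*\phi+*\phi\wedge A=0.$$

Next,

$$F_A=a'\,ds\wedge\theta+(a^2-a)\,\theta^2,\qquad d_A\phi=b'\,ds\wedge\theta+(2a-1)b\,\theta^2, \tag{2}$$

and $\phi\wedge\phi=b^2\theta^2$. By Step 1, (KW) is therefore equivalent to

$$a'=(2a-1)b,\qquad b'+b^2=a^2-a. \tag{3}$$

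### Step 3. The solution

The fields (1) correspond to

$$a=\frac{3T}{D},\qquad b=ac,\qquad c=\frac{T+1}{T-1}.$$

Since $T'=T$ and $D=(T-1)^2+6T=(T+1)^2+2T$, we have

$$a'=a\,\frac{1-T^2}{D},\qquad c'=\frac{1-c^2}{2},\qquad 1-2a=\frac{(T-1)^2}{D},\qquad (1-2a)c^2=1-\tfrac23a. \tag{4}$$

The first and third identities give $a'=(2a-1)ac$, which is the first equation of (3). The second and fourth then give

$$b'+b^2=a\left[c'+(3a-1)c^2\right]=a\left[\tfrac12-\tfrac32(1-2a)c^2\right]=a^2-a. \tag{5}$$

This proves (KW) for every real $C$ when $x\neq0$. The fields (1) are smooth near the origin, so (KW) holds there by continuity.

### Step 4. The four properties

Let $C>0$. Then $D\ge(1+T)^2$, and (4) gives $0\le a\le\frac12$ and $|a'|\le a$.

*Properties 1 and 4.* Smoothness is visible in (1). Moreover

$$|A|=\frac{3\sqrt3\,C|x|}{D},\qquad |\phi|=\left|\frac{T+1}{T-1}\right|\,|A|.$$

Both are $O(|x|^{-3})$ at infinity, and $|\phi|\to\infty$ at each point of the sphere $T=1$. A gauge transformation conjugates $\phi$ by unit quaternions. It therefore preserves $|\phi|$ and cannot remove the pole.

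*Property 3.* By (2) and Step 1, $|F_A|=C\rho(C|x|^2)$, where

$$\rho(T)=\frac{\sqrt{12}}{T}\sqrt{a'^2+(a^2-a)^2}$$

is a function of $T$ alone. For $T>0$ it satisfies

$$0<\rho(T)\le\frac{\sqrt{24}\,a}{T}\le\frac{15}{(1+T)^2}. \tag{6}$$

So $m=\int_0^\infty\rho(T)\,dT$ and $E=\int_{\mathbb R^4}\rho(|z|^2)^2\,d^4z$ are finite and positive. For bounded continuous functions $\chi$ and $\psi$, dominated convergence gives

$$\int_0^\infty\chi\,|F_A|\,dt=\int_0^\infty\chi(T/C)\,\rho(T)\,dT\ \longrightarrow\ m\,\chi(0),$$

$$\int_{\mathbb R^4}\psi\,|F_A|^2\,d^4x=\int_{\mathbb R^4}\psi(z/\sqrt C)\,\rho(|z|^2)^2\,d^4z\ \longrightarrow\ E\,\psi(0).$$

*Property 2.* The integral defining $k$ converges absolutely, since $E<\infty$. As $\theta$ is pulled back from $S^3$, we have $\theta^4=0$. So (2) gives

$$F_A\wedge F_A=2a'(a^2-a)\,ds\wedge\theta^3=2\,d(3a^2-2a^3)\wedge\mathrm{vol}.$$

The unit sphere has volume $2\pi^2$, hence

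$$k=\big[\,3a^2-2a^3\,\big]_{s=-\infty}^{s=+\infty}. \tag{7}$$

Since $a=3T/D$ tends to $0$ at both ends, $k=0$. ∎

## 3. The two clarifications are necessary

**The case $C\le0$.** For $C=0$ the fields vanish.

For $C<0$, the polynomial $D$ vanishes on the two spheres $T=-2\pm\sqrt3$, and $a$ has poles there. By (2), $|F_A|$ is unbounded near these spheres, so $A$ is not smooth in any gauge. Also $3a^2-2a^3$ is unbounded, so the integral defining $k$ is not absolutely convergent. Thus properties 1 and 2 cannot hold literally.

Their natural analogues do hold, as does that of property 4. The fields are smooth off the two spheres and are $O(|x|^{-3})$ at infinity. On approaching either sphere $|\phi|\to\infty$, so the poles are not removable. Finally, $a$ is unchanged by $T\mapsto1/T$, so $(3a^2-2a^3)'$ is odd about $s=-\log|C|$. Its integral over each set $\{|a|\le R\}$ therefore vanishes, and $k=0$ as a principal value.

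**The measure in property 3.** The first power of $|F_A|$ does not concentrate with respect to $d^4x$. Indeed, (6) gives

$$\int_{|x|\le R}|F_A|\,d^4x=\frac{\pi^2}{C}\int_0^{CR^2}\rho(T)\,T\,dT\le\frac{15\pi^2}{C}\log(1+CR^2)\longrightarrow0 .$$

## 4. By-products

### Uniqueness

Reversing Step 3 derives the formula (1), with no need to guess it. The conserved quantity used below is He's first integral [H1, §3.2]. Its zero set is a nodal cubic in the $(a,b)$-plane, and $c$ is the slope of a line through the node.

**Proposition.** *Suppose $A=a(s)\theta$ and $\phi=b(s)\theta$ solve* (KW) *on a punctured ball about $0$, and that $a,b\to0$ as $x\to0$. Then they are given by* (1) *for some real $C$.*

The limit condition holds, for example, whenever $A$ and $\phi$ are bounded near $0$.

*Proof.* Put $H=(1-2a)b^2-a^2+\frac23a^3$. By (3),

$$H'=-2a'\,(b'+b^2-a^2+a)=0,$$

so the limit condition gives $H\equiv0$. If $a$ vanishes somewhere, then $b$ vanishes there too. Uniqueness for the ODE (3) then gives $a\equiv b\equiv0$, which is the case $C=0$.

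Otherwise put $c=b/a$. The equation $H=0$ becomes $(1-2a)c^2=1-\frac23a$, which forces $c\ne\pm1$. The first and last equalities in (5) still hold, and the two ends agree by (3). So the middle equality holds, which says that $c'=(1-c^2)/2$.

Now $T=(c+1)/(c-1)$ satisfies $T'=T$, so $T=C|x|^2$ for a constant $C$. Substituting $c=(T+1)/(T-1)$ into $(1-2a)c^2=1-\frac23a$ gives $aD=3T$. ∎

### Nonzero instanton numbers

The system (3) is invariant under $a\mapsto1-a$. With this symmetry, He's constructions for Theorems 1.2 and 1.4 of [H1] take a few lines. Let $a,b$ be as in Step 3, with $C>0$.

*Instanton number $\pm1$ on $\mathbb R^4$.* The function

$$\hat a=\frac12+\frac{(T-1)\,|T-1|}{2D}$$

equals $a$ for $T\le1$ and $1-a$ for $T\ge1$. It is $C^1$ and runs from $0$ to $1$. Thus $(\hat a\theta,b\theta)$ is a smooth solution off the sphere $T=1$, and its connection is $C^1$ across that sphere. By (7), $k=1$. Pulling back by the reflection $x\mapsto\bar x$ and changing the sign of $\phi$ gives a solution with $k=-1$.

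*Nahm pole solutions on $S^3\times(0,\infty)$.* Take $C=1$ and $y=s/2>0$, with the metric $|x|^{-2}|dx|^2=dy^2+g_{S^3}$. Step 2 is unchanged: the star on two-forms is conformally invariant, and $*\phi$ still has the form $h(s)\,ds\wedge\theta^2$. So $(a\theta,b\theta)$ and $((1-a)\theta,b\theta)$ are solutions.

Here $a=3/(4+2\cosh 2y)$ and $c=\coth y$. Both connections are therefore smooth up to $y=0$, and

$$\phi=\frac{\theta}{2y}+O(y)=\frac1y\sum_{i=1}^3 t_ie_i+O(y).$$

In this formula $(e_i)$ is an orthonormal coframe of $S^3$, and $(t_1,t_2,t_3)=\frac12(I,J,K)$ satisfies $[t_i,t_j]=\epsilon_{ijl}t_l$. This is the Nahm pole condition. At $y=0$ we have $a=\frac12$, so (7), taken over $s>0$, gives instanton numbers $-\frac12$ and $+\frac12$ respectively.

Theorem 1.3 of [H1], on $5|k|$-dimensional families, is a separate statement, and I make no claim about it.

## References

Numbered statements are cited from the arXiv versions.

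[H1] S. He, *Rotationally invariant singular solutions to the Kapustin–Witten equations*, Math. Res. Lett. **25** (2018), 1251–1284; arXiv:1510.07706.

[H2] S. He, *A gluing theorem for the Kapustin–Witten equations with a Nahm pole*, arXiv:1707.06182.

[KW] A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, Commun. Number Theory Phys. **1** (2007), 1–236.

[KLPR] K. Kumar, O. Lechtenfeld, G. Picanço Costa and J. Röhrig, *Yang–Mills solutions on Minkowski space via non-compact coset spaces*, arXiv:2206.12009.

[LT] N. C. Leung and R. Takahashi, *Energy bound for Kapustin–Witten solutions on $S^3\times\mathbb R^+$*, arXiv:1801.04412.
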